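# Confidence intervals in functional linear regression models without undersmoothing: exact coverage and optimal length under heteroscedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the truncation level that is best for prediction, an estimated conditional mean in a functional linear model typically has a bias as large as its standard error. Existing intervals therefore undersmooth, by an amount that depends on unknown smoothness. We show that the distribution of the whole estimation error at a new regressor, bias included, can be estimated from the data. The tool is a product of residuals that estimates the characteristic function of the error without estimating the variance function. It gives a confidence interval around an arbitrary estimator. The interval is valid in finite samples for every regressor distribution, given bounds on the norm of the slope and on the conditional second moment of the response. Over a range of unknown smoothness, its half-length matches the true error quantile to first order, and its coverage is asymptotically exact under mild further conditions. For Gaussian regressors, a single data-driven interval attains the minimax length, including the constant. Lower bounds show that the smoothness range cannot be enlarged, and that optimal length is incompatible with coverage conditional on the new regressor.

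**MSC:** Primary 62R10, 62G15; secondary 62G20.

**Keywords:** Adaptive inference, deconvolution, functional data analysis, scalar-on-function regression, truncation bias.

## 1 Introduction

With finitely many regressors, least squares is unbiased, and inference about a mean response only needs to approximate random fluctuation. The paired bootstrap does this under heteroscedasticity [9]. In a functional linear regression model (FLRM), the slope must be regularized. At the best level of regularization for prediction, bias and fluctuation are typically of the same order, so approximating the fluctuation is no longer enough.

Existing theory for the mean response $\mu(X_0)$ at a new regressor $X_0$ either targets a truncated mean or assumes that the bias is negligible [8, 10, 21, 26]. Yeon, Dai and Nordman [27] treated heteroscedastic errors, proving a central limit theorem and the consistency of a debiased paired bootstrap for functional principal component regression (FPCR). Their truncation level must be below $n^{1/7}$ and above a threshold set by the unknown smoothness of the slope. In practice they recommend a slight inflation of the cross-validated level, which their theory does not cover. Raising the upper limit would not resolve this, because the difficulty lies in the lower one. Estimators that adapt to smoothness are available [4, 7]. The question is whether they can be accompanied by intervals that have the right coverage and are no longer than their actual error requires.

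We answer this question, with coverage taken over the random regressor $X_0$ as in the simulations of [27].

1. For any estimator and any regressor distribution, we give a finite-sample confidence band for the distribution of the estimation error at $X_0$, and hence a valid interval (Theorem 1).
2. The resolution of this band is of smaller order than the optimal estimation rate. The interval is then asymptotically exact without undersmoothing, eigengap conditions or a normal limit (Theorem 2 and Corollary 1).
3. For Gaussian regressors, one interval attains the minimax length, with its constant, simultaneously over a range of smoothness classes (Theorem 3).
4. The constant and the range are both optimal. Intervals that are uniformly valid conditionally on $X_0$ must be longer by an unbounded factor (Theorem 4).

Coverage averaged over design points goes back to Wahba [24]. In nonparametric regression, Hall and Horowitz [11] and Cai, Low and Ma [6] gave conservative bands that cover at most points without undersmoothing. Imaizumi and Kato [12] gave conservative, undersmoothed bands of this type for the slope of an FLRM. Closest in spirit is the work of Armstrong, Kolesár and Plagborg-Møller [1], who estimate moments of the bias in a normal means model and guard against the worst distribution with those moments. We estimate the whole error distribution, with unknown design and unknown variances. Our calibration sample is used as in split conformal prediction [23]. The target here is the mean, however, for which shrinking intervals are impossible without structure [2].

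Several ingredients are borrowed. The quadratic statistics, and the factor of two in the range of adaptation, come from the theory of adaptive confidence balls [5, 14, 20]. The Fourier inversion is that of deconvolution [22], and its logarithmic gain parallels that of Lepski, Nemirovski and Spokoiny [15] for estimating norms. Products of the form $\prod_j(1+\mathrm i t z_j)$ appear in McLeish's proof of the martingale central limit theorem [17]. We have not seen them used to calibrate regression intervals.

Section 2 describes the model and the procedure. Section 3 presents the results, and Section 4 concludes. All proofs are in the appendices.

## 2 Description of FLRMs and calibration

### 2.1 FLRMs under heteroscedasticity

Let $X$ take values in a separable Hilbert space $\mathbb H$, and let
$$Y=\mu(X)+\varepsilon,\qquad \mu(x)=\alpha_0+\langle\beta,x\rangle,\qquad \mathsf E[\varepsilon|X]=0 .$$
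The variance function $\sigma^2(x)=\mathsf E[\varepsilon^2|X=x]$ is unknown. When $\mathsf E\|X\|^2<\infty$, let $\Gamma$ be the covariance operator of $X$, with eigenpairs $(\gamma_j,\phi_j)$, and put $\beta_j=\langle\beta,\phi_j\rangle$. We observe $n$ independent copies of $(X,Y)$, and $X_0$ is a further independent copy of $X$.

The first $m\ge8$ pairs form a calibration sample. The remaining pairs, denoted by $\mathcal D$, are used to fit an arbitrary estimator $\hat\mu$. Write $f=\mu-\hat\mu$ and
$$F(q)=\mathsf P(|f(X_0)|\le q\mid\mathcal D),\qquad q_\alpha=\inf\{q:F(q)\ge1-\alpha\},\qquad e_n^2=\mathsf E[f(X_0)^2|\mathcal D].$$
If $\hat q$ is computed from the data, then $F(\hat q)$ is the coverage probability, given the data, of
$$\mathcal C_n=[\hat\mu(X_0)-\hat q,\ \hat\mu(X_0)+\hat q].$$
The shortest valid interval of this form has $\hat q=q_\alpha$. This oracle value depends on the realized bias of $\hat\mu$ and on the distribution of $X$.

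### 2.2 Calibration procedure

Fix a level $\alpha\in(0,1)$, tolerances $\eta,\delta\in(0,1)$, and positive constants $B,M,V$ such that the following holds.

**(A0)** $\|\beta\|\le B$, and $\mathsf E[Y^2|X=x]\le V^2/4$ whenever $\|x\|\le M$.

Section 3.2 removes the need to know these constants.

**Step 1: projections.** Put $\mathcal A=\{x:\|x\|\le M,\ |\hat\mu(x)|\le V/2\}$. Retain the indices $\mathcal I=\{j\le m:X_j\in\mathcal A\}$, and set $N=|\mathcal I|$ and $\hat\pi=1-N/m$. We regard $Y,\mu,\hat\mu,f$ and the residuals $Z=Y-\hat\mu$ as vectors in $\mathbb R^{\mathcal I}$, with Euclidean norm $|\cdot|$.

Let $\bar X$ be the mean of the retained curves, and let $(\hat\gamma_k,\hat\phi_k)$ be the eigenpairs of $\hat\Gamma=m^{-1}\sum_{j\in\mathcal I}(X_j-\bar X)^{\otimes2}$. For $\lambda>0$, let $H_\lambda$ project onto the span of the constant vector and the score vectors $(\langle X_j-\bar X,\hat\phi_k\rangle)_{j\in\mathcal I}$ with $\hat\gamma_k>\lambda$. Denote its rank by $k_\lambda$ and its largest diagonal entry by $\nu_\lambda$. These vectors are orthogonal, and the $k$th score vector has squared norm $m\hat\gamma_k$. Hence
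$$\tau_\lambda^2\equiv\frac{|(I-H_\lambda)\mu|^2}{m}=\sum_{\hat\gamma_k\le\lambda}\hat\gamma_k\langle\beta,\hat\phi_k\rangle^2\le\lambda\|\beta\|^2,\qquad \nu_\lambda\le\frac1N+\frac{4M^2}{m\lambda}.\tag{1}$$

Put $J=1+\lfloor\log_2m\rfloor$ and define the grids
$$\mathcal L=\{2^{-j}M^2:0\le j<J\},\qquad\mathcal T=\{2^j/V:0\le j<J\}.$$
Among the $\lambda\in\mathcal L$ with $\nu_\lambda\le1/J$, let $\lambda_0$ minimize $B^2\lambda+V^2\sqrt{k_\lambda}/(\delta m)$. Call the minimum $\zeta^2$, and write $H_0=H_{\lambda_0}$.

**Step 2: quadratic bounds.** For a projection $P$, put $Q(P,y)=|Py|^2-\sum_jP_{jj}Z_j^2$. For $\lambda\in\mathcal L$ with $\lambda\ge\lambda_0$, define
$$\hat e^2=\Big[\frac4mQ(H_0,Z)+\frac4m|(I-H_0)\hat\mu|^2+28\zeta^2\Big]_+,\qquad
\hat\tau_\lambda^2=\Big[\frac2mQ(H_0-H_\lambda,Y)+\frac{2\hat e^2}J+14J\zeta^2\Big]_+ .$$
These are upper confidence bounds for $|f|^2/m$ and $\tau_\lambda^2$.

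**Step 3: the error distribution.** For the same values of $\lambda$, put
$$u_\lambda=\frac{k_\lambda}{\eta m},\qquad G_\lambda=\{l\in\mathcal I:(H_\lambda)_{ll}\le u_\lambda\},\qquad c=(I-H_\lambda)\hat\mu .$$
The central statistic is
$$\hat\psi_\lambda(t)=\frac1m\sum_{l\in G_\lambda}e^{-\mathrm itc_l}\prod_{j\in\mathcal I}\{1+\mathrm it(H_\lambda)_{lj}Z_j\}.\tag{2}$$
For $T\in\mathcal T$, invert it by
$$\hat F_{\lambda,T}(q)=\frac1\pi\int_{-T}^T\frac{\sin tq}{t}\Big(1-\frac{|t|}T\Big)\hat\psi_\lambda(t)\,dt .\tag{3}$$
This is real and continuous in $q$. Call $(\lambda,T)$ *admissible* if
$$\exp(T^2V^2u_\lambda)\Big\{\frac{J^2TV}{\delta\sqrt m}+T^2\nu_\lambda\hat e^2\Big\}\le\eta .\tag{4}$$
Choose the admissible pair that minimizes $\Delta_{\lambda,T}=\hat\tau_\lambda/\sqrt\eta+2/(\eta T)$. Denote the resulting function (3) by $\hat F$ and the minimum by $\hat\Delta$.

**Step 4: the interval.** Take $\hat q=\min(\hat q_1,\hat q_2)$, where
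$$\hat q_1=\inf\{q\ge0:\hat F(q)\ge1-\alpha+4\eta\}+\hat\Delta,\qquad \hat q_2=\frac{\hat e}{\sqrt{\alpha-\eta-\hat\pi}} .$$
If a required choice does not exist, or $\alpha\le\eta+\hat\pi$, the affected half-length is set to $+\infty$.

The idea behind (2) is as follows. Given the regressors, the product has mean $\prod_j\{1+\mathrm it(H_\lambda)_{lj}f_j\}$. This involves no error variances and is close to $\exp\{\mathrm it(H_\lambda f)_l\}$. So (2) estimates the empirical characteristic function of $H_\lambda\mu-\hat\mu$, which is close to $f$ when $\tau_\lambda$ is small. Averaging over $l$ removes the noise as long as $t^2V^2u_\lambda=o(\log m)$. We can therefore resolve $f$ on a scale finer than the standard error $\sqrt{k_\lambda/m}$ of the fitted values $H_\lambda Y$. This leaves room to take $k_\lambda$ large enough for $\tau_\lambda$ to be negligible, without adding the extra noise to the length of the interval.

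## 3 Distributional results under heteroscedasticity

### 3.1 Validity in finite samples

The first result assumes nothing about the distribution of $X$ or the estimator.

**Theorem 1.** *Suppose (A0). Given $\mathcal D$, with probability at least $1-3\delta-2e^{-2m\eta^2}$, all of the following hold whenever the quantities involved are defined.*

*(i) For all $q\ge0$,*
$$F(q-\hat\Delta)-5\eta-\hat\pi\le\hat F(q)\le F(q+\hat\Delta)+4\eta .$$

*(ii) $F(\hat q)\ge1-\alpha$. If $\alpha>9\eta+\hat\pi$, then also $\hat q\le q_{\alpha-9\eta-\hat\pi}+2\hat\Delta$.*

*(iii) For all $\lambda\in\mathcal L$ with $\lambda\geq\lambda_0$,*
$$\frac{|f|^2}m\le\hat e^2\le\frac{8|f|^2}m+56\zeta^2,\qquad\tau_\lambda^2\le\hat\tau_\lambda^2\le3\tau_\lambda^2+\frac{2\hat e^2}J+28J\zeta^2 .$$

The observable quantity $\hat\Delta$ thus measures how close the interval is to the oracle.

### 3.2 Consistency and exact coverage

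From now on we use the universal choices
$$\ell=\lceil\log\log n\rceil,\qquad m=\lceil n/\ell\rceil,\qquad B=M=\ell,\qquad V=\ell^2,\qquad\eta=\delta=1/\ell .\tag{5}$$
Only a vanishing fraction of the sample is spent on calibration. Consider the following conditions, with constants $C$, $a\ge1$ and $r\ge0$ that the procedure does not use.

**(A1)** $|\alpha_0|+\|\beta\|\le C$ and $\sigma^2(x)\le C(1+\|x\|^2)$.

**(A2)** $\mathsf E\|X\|^2\le C$, and $\sum_{j>k}\gamma_j\le Ck^{1-a}$ for all $k\ge1$.

**(A3)** Either $r=0$, or both of the following hold:

- $\lambda\langle\beta,(\Gamma+\lambda)^{-1}\beta\rangle\le C\lambda^{2r}$ for $0<\lambda\le1$;
- $\mathsf E\langle X-\mathsf EX,u\rangle^4\le C\langle\Gamma u,u\rangle^2$ for all $u\in\mathbb H$.

With $a=1$ and $r=0$, conditions (A2) and (A3) ask only for a finite second moment. For $r\le1/2$, the first part of (A3) holds if $\sum_j\gamma_j^{-2r}\beta_j^2\le C$, because $\lambda/(\gamma+\lambda)\le(\lambda/\gamma)^{2r}$. The usual minimax rate of prediction at this smoothness is
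$$\rho_n=n^{-s/(2s+2)},\qquad s=a(1+2r).$$
All limits below hold along any sequence of models that satisfy the stated conditions with fixed constants. They are therefore uniform.

**Theorem 2.**

*(i) Under (A1), $\mathsf P\{F(\hat q)\ge1-\alpha\}\to1$.*

*(ii) If also (A2) holds and $e_n=O_{\mathsf P}(1)$, then $\hat q=O_{\mathsf P}(e_n+\ell^3n^{-a/(2a+1)})$.*

*(iii) If in addition (A3) holds with $0\le r<1/2$, then*
$$\hat\Delta=O_{\mathsf P}\{(\log n)^{-1/9}(e_n+\rho_n)\},$$
*and with probability tending to one,*
$$q_\alpha\le\hat q\le q_{\alpha-10/\ell}+2\hat\Delta .$$

Exact coverage requires that the error distribution have no atoms in the limit.

**(A4)** As $t\downarrow0$, $\mathcal K(t)\equiv\sup\{\mathsf P(|\langle X,u\rangle-y|\le t):y\in\mathbb R,\ \langle\Gamma u,u\rangle=1\}\to0$, uniformly over the models considered.

**Corollary 1.** *Suppose the assumptions of Theorem 2(iii) and (A4). Let $\hat\mu$ be affine with slope $\hat\beta$, put $d_n=\|\Gamma^{1/2}(\hat\beta-\beta)\|$, and suppose $e_n+\rho_n=O_{\mathsf P}(d_n)$. Then*
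$$\sup_{q\ge0}|\hat F(q)-F(q)|\xrightarrow{\mathsf P}0,\qquad F(\hat q)\xrightarrow{\mathsf P}1-\alpha,\qquad\mathsf P\{\mu(X_0)\in\mathcal C_n\}\to1-\alpha .$$

The condition on $d_n$ says that the error is not dominated by the intercept and is not of smaller order than the minimax rate. It places no restriction on the ratio of bias to standard error. In the next example it holds for every estimator. The regressors and slopes are modeled on the simulations in [27].

**Example 1.** Let $\alpha_0=0$ and $X=\xi\sum_j\sqrt{\gamma_j}W_j\phi_j$. Here the $W_j$ are independent standard normal variables, and $\xi$ is independent of them with $\mathsf E\xi^2=1$, $\mathsf E\xi^4<\infty$ and $\mathsf P(\xi=0)=0$. Let $\gamma_j\asymp j^{-a}$ with $a>1$. Let $\beta_j=\pm j^{-b}$ with independent fair signs, where $1/2<b<(a+1)/2$. Let the errors be conditionally normal with $C^{-1}\le\sigma^2(x)\le C(1+\|x\|^2)$.

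Take any estimator $\hat\mu=\langle\hat\beta,\cdot\rangle$ with $e_n=O_{\mathsf P}(1)$. It may, for instance, be FPCR with a truncation level cross-validated on $\mathcal D$. Then the conclusions of Corollary 1 hold and $\hat q/q_\alpha\to1$ in probability, where probabilities include the signs. The error distribution here is a normal scale mixture, which in general is not normal even in the limit.

### 3.3 Optimal length

By Theorem 2, an efficient estimator yields an efficient interval. We make this precise under the following condition.

**(G)** $\alpha_0=0$, and $X$ is centered Gaussian with $\gamma_j\asymp j^{-a}$, $a>1$. Also $\mathsf E\varepsilon^2=\sigma_0^2>0$ and $\mathsf E[\varepsilon^4|X]\le C(1+\|X\|^4)$.

Let $\mathcal E(r,L)=\{\beta:\sum_j\gamma_j^{-2r}\beta_j^2\le L\}$ and $w_{\lambda,p}(\gamma)=\{1-(\lambda/\gamma)^p\}_+$, with $w_{\lambda,p}(0)=0$. With $p=r+1/2$, Pinsker's risk [19] is
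$$\mathcal R_n=\min_{\lambda>0}\Big\{L\lambda^{2p}+\frac{\sigma_0^2}n\sum_jw_{\lambda,p}(\gamma_j)^2\Big\}.\tag{6}$$
The sum is of order $\lambda^{-1/a}$ for small $\lambda$. So $\mathcal R_n\asymp\rho_n^2$, and the minimizer satisfies $\lambda_n\asymp n^{-a/(s+1)}$.

As the center of the interval we use Pinsker's filter on the sample eigenvalues; see [18] for sharp estimation constants in FLRMs. Set aside $m$ pairs of $\mathcal D$ for validation. From the other $n_1=n-2m$ pairs, compute $\tilde\Gamma=n_1^{-1}\sum X_j^{\otimes2}$ and
$$\hat\beta_{\lambda,p}=g_{\lambda,p}(\tilde\Gamma)\,\frac1{n_1}\sum Y_jX_j,\qquad g_{\lambda,p}(\gamma)=\frac{w_{\lambda,p}(\gamma)}{\gamma},\quad g_{\lambda,p}(0)=0 .\tag{7}$$
Select $\lambda\in\{e^{-j/\ell}:0\le j\le\ell\log n\}$ and $p\in\{1/2+j/(2\ell):0\le j\le\ell\}$ by least squares on the validation pairs. Let $z$ be the upper $\alpha/2$ standard normal quantile, and let $|\mathcal C_n|$ denote length.

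**Theorem 3.** *Suppose (G), and center $\mathcal C_n$ at the selected estimator (7). For all $0\le r<1/2$, $L>0$ and $\kappa>0$,*
$$\sup_{\beta\in\mathcal E(r,L)}\mathsf P_\beta\big\{|\mathcal C_n|>(1+\kappa)\,2z\sqrt{\mathcal R_n}\big\}\to0 .$$
*For $r\ge1/2$, we have $|\mathcal C_n|=O_{\mathsf P}(\ell^3n^{-a/(2a+1)})$ uniformly on $\mathcal E(r,L)$.*

This interval uses none of $a$, $r$, $L$, $\Gamma$ or $\sigma^2(\cdot)$. By Theorem 2(i), it remains valid when the smoothness and Gaussianity assumptions fail.

### 3.4 Limitations of any confidence interval

Let $I_n$ be any interval computed from the data and $X_0$. It may also depend on $\Gamma$, $\sigma_0$, $r$ and $L$. Call it *valid on* a set $\Theta$ if
$$\liminf_n\inf_{\beta\in\Theta}\mathsf P_\beta\{\mu(X_0)\in I_n\}\ge1-\alpha .$$

**Theorem 4.** *Suppose (G), with $\varepsilon\sim\mathsf N(0,\sigma_0^2)$ independent of $X$. Let $r\ge0$, $L>0$ and $\alpha<1/2$.*

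*(i) If $I_n$ is valid on $\mathcal E(r,L)$, then for every $\kappa\in(0,1)$,*
$$\liminf_n\sup_{\beta\in\mathcal E(r,L)}\mathsf P_\beta\big\{|I_n|>(1-\kappa)\,2z\sqrt{\mathcal R_n}\big\}>0 .$$

*(ii) If $I_n$ is valid on every ball of $\mathbb H$, then for every $K>0$,*
$$\liminf_n\mathsf P_{\beta=0}\big\{|I_n|>Kn^{-a/(2a+1)}\big\}\ge1-2\alpha .$$

*(iii) Suppose $I_n$ is valid conditionally on $X_0$, in the sense that for every $\kappa>0$,*
$$\sup_{\beta\in\mathcal E(r,L)}\mathsf P\big[\mathsf P_\beta\{\mu(X_0)\in I_n\mid X_0\}<1-\alpha-\kappa\big]\to0 .$$
*Then for every $K>0$,*
$$\liminf_n\sup_{\beta\in\mathcal E(r,L)}\mathsf P_\beta\{|I_n|\ge K\rho_n\}\ge1-2\alpha .$$

Part (i) shows that the constant in Theorem 3 cannot be improved, even with a known design and known homoscedastic errors. For $r\ge1/2$ we have $\rho_n\le n^{-a/(2a+1)}$. Hence, by part (ii) and Theorem 3, an interval valid on every ball can have length $O_{\mathsf P}(\rho_n)$ on $\mathcal E(r,L)$ *if and only if* $r<1/2$. Part (iii) concerns the uniform version of the conditional guarantee in [27]. It shows that averaging over $X_0$ is necessary for rate-optimal length.

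### 3.5 Theoretical discussions and extensions

**Remark 1 (Conditional coverage).** Use a level $\alpha_n\to0$ with $\alpha_n\ge3/\ell$. By Theorem 1(ii) and Markov's inequality, coverage given $X_0$ then tends to one in probability. Under the assumptions of Theorem 2(iii), the bound $\hat q\le\hat q_2$ gives length $O_{\mathsf P}\{(e_n+\rho_n)/\sqrt{\alpha_n}\}$. The unbounded factor in Theorem 4(iii) can thus be made to grow arbitrarily slowly.

**Remark 2 (Smoother slopes).** The range $r<1/2$ is relative to the ball on which validity is required. If $\beta=S\tilde\beta$ for a known bounded operator $S$, the results apply to the regressor $S^*X$ and the slope $\tilde\beta$. When $S\phi_j=j^{-v}\phi_j$, the range in Example 1 becomes $v+1/2<b<2v+(a+1)/2$. Every polynomial decay rate $b>1/2$ is covered by some $v\geq0$.

**Remark 3 (Groups and kernels).** Since the design is arbitrary, Theorem 1 applies within any prespecified subpopulation of regressors. Taking $X$ to be a kernel feature map shows that the results also cover nonparametric regression with $\mu$ in a reproducing kernel Hilbert space.

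## 4 Concluding remarks

Truncation bias need not be made negligible before inference in an FLRM. At a random regressor, its distribution can be estimated together with that of the noise, even under unknown heteroscedasticity. The resulting intervals are asymptotically exact and, in the Gaussian model, as short as possible.

The contribution is theoretical. The constants in Section 2.2 are conservative, the proved approach to the oracle is logarithmic, and we report no numerical study. A version for moderate samples will need sharper calibration. We have also assumed fully observed curves. Optimal estimation from sparse measurements has recently been studied in [25], and the corresponding question for intervals is not addressed here.

## Appendix A: On establishing validity in finite samples

In the two lemmas we condition on $\mathcal D$ and $X_1,\dots,X_m$. The errors are then independent and centered. Writing $\sigma_j^2=\sigma^2(X_j)$, condition (A0) gives
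$$\mathsf EZ_j^2=f_j^2+\sigma_j^2\le V^2,\qquad j\in\mathcal I .\tag{8}$$

**Lemma 1.** *Let $P$ be an orthogonal projection of rank at most $k$, where $k\ge1$. Let $y$ be a fixed vector, and put $\theta=P(f+y)$. For $\delta'\in(0,1)$, with probability at least $1-\delta'$,*
$$\Big|Q(P,Z+y)-|\theta|^2+\sum_jP_{jj}f_j^2\Big|\le\frac{|\theta|^2}2+\frac{7V^2\sqrt k}{\delta'} .$$

*Proof.* The expression inside the absolute value equals
$$2\sum_j(\theta_j-P_{jj}f_j)\varepsilon_j+\sum_{j\ne l}P_{jl}\varepsilon_j\varepsilon_l .$$
The two sums are centered and uncorrelated. By (8) and $\sum_{j,l}P_{jl}^2\le k$, the variance is at most
$$8V^2|\theta|^2+8V^4\sum_jP_{jj}^2+2V^4\sum_{j\ne l}P_{jl}^2\le8V^2|\theta|^2+8V^4k .$$
Apply Chebyshev's inequality and the bound $\sqrt{8/\delta'}\,V|\theta|\le|\theta|^2/2+4V^2/\delta'$. ∎

Let $\Omega$ have the Fejér density $(1-\cos x)/(\pi x^2)$. Its characteristic function is $(1-|t|)_+$, and $\mathsf P(|\Omega|>2/\eta)\le\eta$. For fixed $\lambda$ and $T$, drop the subscript $\lambda$ and put
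$$g=H\mu-\hat\mu=Hf-c,\qquad F^\circ(q)=\frac1m\sum_{l\in G}\mathsf P_\Omega(|g_l+\Omega/T|\le q).$$

**Lemma 2.** *For $\delta'\in(0,1)$, with probability at least $1-\delta'$,*
$$\sup_{q\ge0}|\hat F_{\lambda,T}(q)-F^\circ(q)|\le\exp(T^2V^2u)\Big\{\frac{TV}{\delta'\sqrt m}+\frac{T^2\nu|f|^2}m\Big\}.$$

*Proof.* By Fourier inversion, $F^\circ$ is given by (3) with $\hat\psi$ replaced by $\psi(t)=m^{-1}\sum_{l\in G}e^{\mathrm itg_l}$. Fix $|t|\le T$ and put $\Lambda=T^2V^2u$. Let $\Pi_l$ be the product in (2), and let $\Pi_l^{(j)}$ be the same product without its $j$th factor. For $l\in G$ we have $\sum_jH_{lj}^2=H_{ll}\le u$. So (8) gives
$$\mathsf E|\Pi_l^{(j)}|^2\le\mathsf E|\Pi_l|^2=\prod_j(1+t^2H_{lj}^2\mathsf EZ_j^2)\le e^\Lambda .\tag{9}$$

*Bias.* Put $b_l=t^2\sum_jH_{lj}^2f_j^2$, so that $b_l\le\Lambda$ for $l\in G$. For real $x$, we can write $1+\mathrm ix=e^{\mathrm ix}(1+y)$ with $|y|\le x^2/2$. Hence
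$$|\mathsf E\Pi_l-e^{\mathrm it(Hf)_l}|\le e^{b_l/2}-1\le b_le^\Lambda/2 .$$
Since $\sum_lb_l\le t^2\sum_jH_{jj}f_j^2\le t^2\nu|f|^2$, it follows that
$$|\mathsf E\hat\psi(t)-\psi(t)|\le e^\Lambda t^2\nu|f|^2/(2m).\tag{10}$$

*Variance.* The sum $m\hat\psi(t)$ is affine in each $Z_j$. The Efron–Stein inequality [3, Theorem 3.1] bounds its variance by the sum of its expected conditional variances in each coordinate. Thus
$$\operatorname{var}\{m\hat\psi(t)\}\le t^2V^2\sum_j\mathsf E|D_j|^2,\qquad D_j=\sum_{l\in G}e^{-\mathrm itc_l}H_{lj}\Pi_l^{(j)} .$$
Substituting $\Pi_l^{(j)}=\Pi_l-\mathrm itH_{lj}Z_j\Pi_l^{(j)}$ gives $D_j=D_j'-D_j''$, where
$$D_j'=\sum_{l\in G}e^{-\mathrm itc_l}H_{lj}\Pi_l,\qquad D_j''=\mathrm itZ_j\sum_{l\in G}e^{-\mathrm itc_l}H_{lj}^2\Pi_l^{(j)} .$$
As $H$ is a projection, (9) yields $\sum_j\mathsf E|D_j'|^2\le\sum_{l\in G}\mathsf E|\Pi_l|^2\le me^\Lambda$.

For the second part, $Z_j$ is independent of all the $\Pi_l^{(j)}$, and $\sum_lH_{lj}^2\le1$. Minkowski's inequality and (9) give
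$$\sum_j\mathsf E|D_j''|^2\le t^2V^2e^\Lambda\sum_j\Big(\sum_{l\in G}H_{lj}^2\Big)^2\le t^2V^2e^\Lambda\sum_{l\in G}H_{ll}\le m\Lambda e^\Lambda .$$
Using $1+\Lambda\le e^\Lambda$, we obtain
$$\mathsf E|\hat\psi(t)-\mathsf E\hat\psi(t)|\le\sqrt2\,|t|Ve^\Lambda/\sqrt m .\tag{11}$$

The supremum in the lemma is at most $\pi^{-1}\int_{-T}^T|\hat\psi(t)-\psi(t)|\,|t|^{-1}dt$. Integrate (10) and (11), and apply Markov's inequality to the random part. ∎

**Proof of Theorem 1.** We work on the intersection of the following events:

- Lemma 1 holds for $(P,y)=(H_0,0)$, with $\delta'=\delta$.
- Lemma 1 holds for every $(P,y)=(H_0-H_\lambda,\hat\mu)$, with $k=k_{\lambda_0}$ and $\delta'=\delta/J$.
- Lemma 2 holds for every pair $(\lambda,T)$, with $\delta'=\delta/J^2$.
- $\sup_q|F_m(q)-F(q)|\le\eta$, where $F_m$ is the empirical distribution function of $|f(X_1)|,\dots,|f(X_m)|$.

The last event fails with probability at most $2e^{-2m\eta^2}$ by the Dvoretzky–Kiefer–Wolfowitz inequality [16]. The intersection therefore has the stated probability.

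*Part (iii).* Write $E=V^2\sqrt{k_{\lambda_0}}/\delta$, so that $m\zeta^2=mB^2\lambda_0+E$. Since $\nu_{\lambda_0}\le1/J\le1/4$, the first event and (1) give
$$|H_0f|^2\le2Q(H_0,Z)+|f|^2/2+14E,\qquad|(I-H_0)f|^2\le2|(I-H_0)\hat\mu|^2+2mB^2\lambda_0 .$$
Adding these proves $|f|^2\le m\hat e^2$. The upper bound on $\hat e^2$ follows from
$$Q(H_0,Z)\le\tfrac32|H_0f|^2+7E,\qquad|(I-H_0)\hat\mu|^2\le2|(I-H_0)f|^2+2mB^2\lambda_0 .$$

For $P=H_0-H_\lambda$ we have $P_{jj}\le1/J$ and $|P\mu|^2\le m\tau_\lambda^2\le|P\mu|^2+mB^2\lambda_0$. The second event gives
$$|P\mu|^2\le2Q(P,Y)+2m\hat e^2/J+14JE,\qquad Q(P,Y)\le\tfrac32|P\mu|^2+7JE .$$
These imply the two bounds on $\hat\tau_\lambda^2$.

*Part (i).* Consider the selected pair. By (4), Lemma 2 and part (iii), we have $\sup_q|\hat F-F^\circ|\le\eta$. Since $f-g=(I-H)\mu$, at most $\eta m$ indices have $|f_l-g_l|>\hat\tau_\lambda/\sqrt\eta$. For every other index,
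$$\mathbf 1\{|f_l|\le q-\hat\Delta\}-\eta\le\mathsf P_\Omega(|g_l+\Omega/T|\le q)\le\mathbf 1\{|f_l|\le q+\hat\Delta\}+\eta .$$
Also $|\mathcal I\setminus G|\le k_\lambda/u_\lambda=\eta m$. Summing over $l\in G$ gives
$$F_m(q-\hat\Delta)-3\eta-\hat\pi\le F^\circ(q)\le F_m(q+\hat\Delta)+2\eta .$$
Replacing $F^\circ$ by $\hat F$ and $F_m$ by $F$ proves (i).

*Part (ii).* The upper bound in (i) gives $F(\hat q_1)\ge1-\alpha$. For $q>0$, Markov's inequality gives $F_m(q)\ge1-\hat\pi-\hat e^2/q^2$, so $F(\hat q_2)\ge1-\alpha$ as well. Finally, with $\alpha'=\alpha-9\eta-\hat\pi$, the lower bound in (i) gives $\hat F(q_{\alpha'}+\hat\Delta)\ge1-\alpha+4\eta$. Hence $\hat q_1\le q_{\alpha'}+2\hat\Delta$. ∎

## Appendix B: On proofs for consistency

**Lemma 3.** *Suppose (A1), (A2) and $e_n=O_{\mathsf P}(1)$. Then $\hat\pi=O_{\mathsf P}(\ell^{-2})$. If $\lambda\le1$ is deterministic and $m\lambda/\ell^2\to\infty$, then $k_\lambda=O_{\mathsf P}(\lambda^{-1/a})$. If (A3) also holds, then $\tau_\lambda^2=O_{\mathsf P}(\lambda^{1+2r})$.*

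*Proof.* Put $p_{\mathcal A}=\mathsf P(X\in\mathcal A|\mathcal D)$. Markov's inequality gives $1-p_{\mathcal A}=O_{\mathsf P}(\ell^{-2})$, and $\mathsf E[\hat\pi|\mathcal D]=1-p_{\mathcal A}$. This proves the first claim.

Let $k=\lceil\lambda^{-1/a}\rceil$, and let $P_k$ project onto the span of $\phi_1,\dots,\phi_k$. The variational characterization of eigenvalues gives
$$\sum_{j>k}\hat\gamma_j\le\operatorname{tr}\{(I-P_k)\hat\Gamma\}\le\frac1m\sum_{j\le m}\|(I-P_k)(X_j-\mathsf EX)\|^2 .$$
The right side has mean at most $Ck^{1-a}$. Hence $k_\lambda\le1+k+\lambda^{-1}\sum_{j>k}\hat\gamma_j=O_{\mathsf P}(k)$.

For $r=0$, the last claim is (1). Suppose $r>0$, and let $\Gamma_{\mathcal A}$ be the covariance operator of $X$ given $\mathcal D$ and $X\in\mathcal A$. If $\langle\Gamma u,u\rangle=1$, the Cauchy–Schwarz inequality and (A3) give
$$p_{\mathcal A}\langle\Gamma_{\mathcal A}u,u\rangle\ge1-\sqrt{C(1-p_{\mathcal A})}-(1-p_{\mathcal A})/p_{\mathcal A}.$$
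So $\Gamma_{\mathcal A}\ge\Gamma/2$ with probability tending to one. On that event, $v=(\Gamma_{\mathcal A}+\lambda)^{-1}\beta$ satisfies
$$\langle\Gamma_{\mathcal A}v,v\rangle+\lambda\|v\|^2\le2\langle\beta,(\Gamma+\lambda)^{-1}\beta\rangle\le2C\lambda^{2r-1}.\tag{12}$$

Given $\mathcal D$ and $\mathcal I$, the operator $S=m\hat\Gamma/(N-1)$ is unbiased for $\Gamma_{\mathcal A}$. The vector $Sv$ is a U-statistic with kernel $\langle X-X',v\rangle(X-X')/2$, whose second moment is at most $2M^2\langle\Gamma_{\mathcal A}v,v\rangle$. Therefore
$$\mathsf E\big[\|(S-\Gamma_{\mathcal A})v\|^2\mid\mathcal D,\mathcal I\big]\le4M^2\langle\Gamma_{\mathcal A}v,v\rangle/N .$$
Now $\tau_\lambda=\|\hat\Gamma^{1/2}\mathbf 1(\hat\Gamma\le\lambda)\beta\|$ and $\beta=Sv+(\Gamma_{\mathcal A}-S)v+\lambda v$. Hence
$$\tau_\lambda^2\le3\Big\{\frac{m}{N-1}\lambda^2\langle Sv,v\rangle+\lambda\|(S-\Gamma_{\mathcal A})v\|^2+\lambda^3\|v\|^2\Big\}.$$
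By (12) and $M^2/(m\lambda)\to0$, this is $O_{\mathsf P}(\lambda^{1+2r})$. ∎

**Proof of Theorem 2.** Under (A1) and (5), condition (A0) holds for all large $n$. The event of Theorem 1 has probability tending to one, which proves (i).

Take a point of $\mathcal L$ within a factor of two of $m^{-2a/(2a+1)}$. By (1), it has $\nu_\lambda\le1/J$ with probability tending to one. Lemma 3 then gives
$$B^2\lambda_0\le\zeta^2=O_{\mathsf P}(\ell^6n^{-2a/(2a+1)}).\tag{13}$$
Since $|f|^2/m=O_{\mathsf P}(e_n^2)$, Theorem 1(iii) gives $\hat e=O_{\mathsf P}(e_n+\zeta)$. The bound $\hat q\le\hat q_2$ proves (ii).

Now let $r<1/2$, so that $a\le s<2a$. By (13), $J\zeta^2$ is smaller than $\rho_n^2$ by a power of $n$. Choose $\lambda\in\mathcal L$ and $T\in\mathcal T$ within a factor of two of
$$n^{-a/(s+1)}(\log n)^{-1/2}\qquad\text{and}\qquad\frac{(\log n)^{1/8}}{e_n+\rho_n},$$
respectively. With probability tending to one, such a $T$ exists and $\lambda\ge\lambda_0$. The latter holds because $a/(s+1)\le a/(a+1)<2a/(2a+1)$.

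Lemma 3 and (1) give
$$k_\lambda=O_{\mathsf P}(n\rho_n^2\sqrt{\log n}),\qquad\tau_\lambda^2=O_{\mathsf P}(\rho_n^2/\sqrt{\log n}),\qquad\nu_\lambda=O_{\mathsf P}(n^{-1/(a+1)+o(1)}).$$
Therefore $T^2V^2u_\lambda=O_{\mathsf P}\{\ell^6(\log n)^{3/4}\}=o_{\mathsf P}(\log n)$. The two terms in braces in (4) are $O_{\mathsf P}(n^{-1/(2s+2)+o(1)})$ and $O_{\mathsf P}(n^{-1/(a+1)+o(1)})$. So the pair is admissible with probability tending to one.

By Theorem 1(iii), $\hat\tau_\lambda^2=O_{\mathsf P}\{(e_n+\rho_n)^2/\sqrt{\log n}\}$. Thus
$$\hat\Delta\le\Delta_{\lambda,T}=O_{\mathsf P}\{\ell(\log n)^{-1/8}(e_n+\rho_n)\}.$$
Since $\hat\pi\le1/\ell$ with probability tending to one, Theorem 1(ii) completes the proof. ∎

**Proof of Corollary 1.** We have $\hat\Delta/d_n\to0$ in probability. Given $\mathcal D$, the variable $|f(X_0)|$ falls in any closed interval of length $2\hat\Delta$ with probability at most $2\mathcal K(\hat\Delta/d_n)=o_{\mathsf P}(1)$. Theorem 1(i) gives the first claim. Theorem 2(iii) gives, with probability tending to one,
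$$1-\alpha\le F(\hat q)\le1-\alpha+10/\ell+2\mathcal K(\hat\Delta/d_n).$$
This is the second claim, and taking expectations gives the third. ∎

## Appendix C: On proofs for optimality

Throughout, $p=r+1/2$ and $k_*=n\rho_n^2=n^{1/(s+1)}$. Note that $k_*$ is smaller than $\sqrt n$ by a power of $n$, because $s\ge a>1$.

**Proof of Theorem 3.** Conditions (A1)–(A3) hold on $\mathcal E(r,L)$ for $r\le1/2$. It suffices to prove that
$$e_n^2\le\{1+o_{\mathsf P}(1)\}\mathcal R_n\qquad\text{for }0\le r\le1/2 .\tag{14}$$
Indeed, $f(X_0)\sim\mathsf N(0,e_n^2)$ given $\mathcal D$, so $q_{\alpha-10/\ell}=\{z+o(1)\}e_n$. Theorem 2(iii) then gives the first claim. For $r\geq 1/2$, the set $\mathcal E(r,L)$ lies in some $\mathcal E(1/2,L')$, and Theorem 2(ii) gives the second claim.

Take the candidate $(\lambda,p')$ with $|\log(\lambda/\lambda_n)|\le1/\ell$ and $p\le p'\le p+1/(2\ell)$. Denote its filters by $w$ and $g$. Put $\lambda'=\lambda/\ell$, $\Gamma'=\Gamma+\lambda'$ and $\tilde\Gamma'=\tilde\Gamma+\lambda'$.

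The Gaussian vector $\tilde X=\Gamma'^{-1/2}X$ has covariance at most $I$, with trace $\mathcal N=O(\ell k_*)=o(\sqrt n)$. In the Hilbert–Schmidt norm,
$$\mathsf E\|\Gamma'^{-1/2}(\tilde\Gamma-\Gamma)\Gamma'^{-1/2}\|_{\rm HS}^2\le3\mathcal N^2/n_1\to0 .$$
Consequently,
$$\{1-o_{\mathsf P}(1)\}\Gamma'\le\tilde\Gamma'\le\{1+o_{\mathsf P}(1)\}\Gamma' .\tag{15}$$
With $U=n_1^{-1}\sum\varepsilon_jX_j$, decompose
$$\Gamma^{1/2}(\hat\beta_{\lambda,p'}-\beta)=-\Gamma^{1/2}\{I-w(\tilde\Gamma)\}\beta+\Gamma^{1/2}g(\tilde\Gamma)U\equiv b+v .$$

*Bias.* Write $\beta=\Gamma^r\beta^\circ$ with $\|\beta^\circ\|^2\le L$. The map $t\mapsto t^{2r}$ is operator monotone for $2r\le1$. So (15) bounds both $\|\Gamma^{1/2}\tilde\Gamma'^{-1/2}\|$ and $\|\tilde\Gamma'^{-r}\Gamma^r\|$ by $1+o_{\mathsf P}(1)$. Also $\sup_{\gamma\ge0}(\gamma+\lambda')^p\{1-w(\gamma)\}\le(\lambda+\lambda')^p$. Hence
$$\|b\|^2\le\{1+o_{\mathsf P}(1)\}L\lambda_n^{2p}.$$

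*Noise.* The filter $g$ vanishes below $\lambda$, and $\lambda'=o(\lambda)$. So (15) gives
$$\|v\|^2\le\{1+o_{\mathsf P}(1)\}\frac{\varepsilon^\top A\varepsilon}{n_1},\qquad A_{jl}=\frac{\langle X_j,\tilde\Gamma g(\tilde\Gamma)^2X_l\rangle}{n_1}.$$
The nonzero eigenvalues of $A$ are the nonzero values of $w(\tilde\gamma_j)^2$, where the $\tilde\gamma_j$ are the eigenvalues of $\tilde\Gamma$. By (15), $|\tilde\gamma_j-\gamma_j|\le o_{\mathsf P}(1)(\gamma_j+\lambda')$ uniformly in $j$. The function $w_{\lambda,p}(\gamma)$ is Lipschitz in $\log(\gamma/\lambda)$ and in $p\in[1/2,1]$. Thus $A$ has rank $O_{\mathsf P}(k_*)$, and
$$\operatorname{tr}A=\sum_jw_{\lambda_n,p}(\gamma_j)^2+o_{\mathsf P}(k_*).$$

Since $\max_j\|X_j\|^2=O_{\mathsf P}(\log n)$, the variance of $\varepsilon^\top A\varepsilon$ given the regressors is $O_{\mathsf P}(k_*\log^2n)=o_{\mathsf P}(k_*^2)$. Its conditional mean is
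$$\sigma_0^2\operatorname{tr}A+\operatorname{tr}\{\Gamma'^{1/2}\tilde\Gamma g(\tilde\Gamma)^2\Gamma'^{1/2}\Xi\},\qquad\Xi=\frac1{n_1}\sum_j\{\sigma^2(X_j)-\sigma_0^2\}\tilde X_j^{\otimes2}.$$
For self-adjoint $S$ with $\|S\|_{\rm HS}=1$, Gaussianity gives $\operatorname{var}\langle\tilde X,S\tilde X\rangle\le2$. The Cauchy–Schwarz inequality then yields $\|\mathsf E\Xi\|_{\rm HS}^2\le2\operatorname{var}\sigma^2(X)$. Also $\mathsf E\|\Xi-\mathsf E\Xi\|_{\rm HS}^2=O(\mathcal N^2/n_1)$, so $\|\Xi\|_{\rm HS}=O_{\mathsf P}(1)$.

The operator multiplying $\Xi$ has norm $O_{\mathsf P}(1)$ and rank $O_{\mathsf P}(k_*)$. The second trace is therefore $O_{\mathsf P}(\sqrt{k_*})$. Altogether,
$$\|v\|^2\le\frac{\sigma_0^2}n\sum_jw_{\lambda_n,p}(\gamma_j)^2+o_{\mathsf P}(\rho_n^2).$$

Given the regressors, $\langle b,v\rangle$ is centered. Its variance is at most
$$n_1^{-1}\max_j\sigma^2(X_j)\,\|b\|^2\,\|\Gamma^{1/2}g(\tilde\Gamma)\tilde\Gamma^{1/2}\|^2=O_{\mathsf P}(\rho_n^2n^{-1}\log n)=o_{\mathsf P}(\rho_n^4).$$
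So this candidate satisfies (14).

*Selection.* There are $n_c=O(\ell^2\log n)$ candidates. For one with error function $f_c$ and root mean squared error $e_c$, we have $\operatorname{var}f_c(X)^2=2e_c^4$ and $\mathsf E\varepsilon^2f_c(X)^2=O(e_c^2)$. Apply Chebyshev's inequality and a union bound. Up to a term common to all candidates, the validation mean square equals
$$e_c^2+O_{\mathsf P}(\sqrt{n_c/m})(e_c^2+e_c),$$
uniformly in $c$. Hence $e_n\le\{1+o_{\mathsf P}(1)\}\min_ce_c+O_{\mathsf P}(\sqrt{n_c/m})$. The last term is $o_{\mathsf P}(\rho_n)$, which proves (14). ∎

**Proof of Theorem 4.** Put $\theta_j=\sqrt{\gamma_j}\beta_j$. Each prior below is supported on the first $k$ coordinates. Let $W_i\sim\mathsf N(0,I_k)$ be the vector of the first $k$ standardized scores of $X_i$, so that $\mu(X_i)=\theta^\top W_i$.

*Part (i).* We use Pinsker's prior. Let $w_j=w_{\lambda_n,p}(\gamma_j)$, and let $k\asymp k_*$ be the number of positive $w_j$. Differentiating (6) in $\lambda^p$ gives
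$$L\lambda_n^{2p}=\frac{\sigma_0^2}n\sum_jw_j(1-w_j),\qquad\mathcal R_n=\frac{\sigma_0^2}n\sum_jw_j .$$
Put $v_j=\sigma_0^2w_j/\{n(1-w_j)\}$. Then $\sum_j\gamma_j^{-2p}v_j=L$, and each summand is at most $\sigma_0^2/(n\lambda_n^{2p})\to0$. Take independent $\theta_j\sim\mathsf N(0,(1-\kappa)v_j)$. By Chebyshev's inequality, $\beta\in\mathcal E(r,L)$ with probability tending to one.

Since $k=o(\sqrt n)$, we have $\|n^{-1}\sum_{i=1}^nW_iW_i^\top-I_k\|=o_{\mathsf P}(1)$. Also $v_j^{-1}+n/\sigma_0^2=n/(\sigma_0^2w_j)$. Given the data and $X_0$, the variable $\mu(X_0)$ is therefore normal with variance at least
$$\{1-\kappa-o_{\mathsf P}(1)\}\frac{\sigma_0^2}n\sum_jw_jW_{0j}^2=\{1-\kappa-o_{\mathsf P}(1)\}\mathcal R_n .$$
An interval of length at most $(1-\kappa)2z\sqrt{\mathcal R_n}$ thus has posterior coverage at most $2\Phi(z\sqrt{1-\kappa})-1+o_{\mathsf P}(1)$, where $\Phi$ is the standard normal distribution function. The constant here is below $1-\alpha$. Validity forces $I_n$ to be longer with probability bounded away from zero under the prior, and (i) follows.

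*Part (ii).* We use the standard mixture from minimax testing [13]. Let $k=\lceil K_1n^{2/(2a+1)}\rceil$ and $t^2=c_1\sqrt k/n$. Take $\theta_j=\pm t/\sqrt k$ with independent fair signs. Then $\|\beta\|^2\le t^2/\gamma_k=O(1)$ and $nt^4\to0$.

Let $\theta,\theta'$ be two independent draws. Under $\beta=0$, the product of their likelihood ratios has expectation
$$\{(1-\theta^\top\theta'/\sigma_0^2)^2-t^4/\sigma_0^4\}^{-n/2}=\exp\{n\theta^\top\theta'/\sigma_0^2+O(nt^4)\}.$$
Its average over the signs is at most $\exp\{c_1^2/(2\sigma_0^4)\}+o(1)$. Given $\kappa>0$, choose $c_1$ so small that the mixture $\bar{\mathsf P}$ is eventually within total variation distance $\kappa$ of $\mathsf P_0$.

Let $D=\{0\in I_n,\ |I_n|\le\kappa t\}$. Under $\bar{\mathsf P}$ we have $\mu(X_0)\sim\mathsf N(0,t^2)$, so
$$\bar{\mathsf P}(D)\le\bar{\mathsf P}\{\mu(X_0)\notin I_n\}+\bar{\mathsf P}\{|\mu(X_0)|\le\kappa t\}\le\alpha+\kappa+o(1).$$
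On the other hand, $\mathsf P_0(D)\ge1-\alpha-\mathsf P_0(|I_n|>\kappa t)-o(1)$. Hence
$$\mathsf P_0(|I_n|>\kappa t)\ge1-2\alpha-2\kappa-o(1).$$
For large $K_1$, we have $\kappa t\ge Kn^{-a/(2a+1)}$. As $\kappa$ is arbitrary, (ii) follows.

*Part (iii).* Let $k=\lceil K_1k_*\rceil$, and take $\theta\sim\mathsf N(0,vI_k)$ with $kv=L\gamma_k^{2p}/2\asymp\rho_n^2$. Then $\beta\in\mathcal E(r,L)$ with probability tending to one. Call $(\theta,X_0)$ *good* if the conditional coverage at $(\theta,X_0)$ is at least $1-\alpha-\kappa$. By assumption and Fubini's theorem, this has probability tending to one.

Put $d=K\rho_n$ and $\theta'=\theta+dW_0/|W_0|^2$. This shift increases $\mu(X_0)$ by $d$. The event $|W_0|^2\ge k/2$ has probability tending to one. On it, given $X_0$, the likelihood ratio of the law of $\theta'$ to that of $\theta$ has second moment at most $\exp\{2d^2/(kv)\}=O(1)$. By the Cauchy–Schwarz inequality, $(\theta',X_0)$ is also good with probability tending to one.

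On the same event, the Kullback–Leibler divergence between the laws of the sample under $\theta$ and $\theta'$ is
$$\frac{nd^2}{2\sigma_0^2|W_0|^2}\le\frac{K^2}{\sigma_0^2K_1}.$$
For large $K_1$, their total variation distance is therefore at most $\kappa$. When both pairs are good, $I_n$ contains both $\theta^\top W_0$ and $\theta^\top W_0+d$ with $\mathsf P_\theta(\cdot|X_0)$-probability at least $1-2\alpha-3\kappa$. In that case $|I_n|\ge d$. Average over $(\theta,X_0)$ and let $\kappa\downarrow0$. ∎

## Appendix D: Proof of Example 1

Conditions (A1) and (A2) are immediate. If $\langle\Gamma u,u\rangle=1$, then $\langle X,u\rangle$ has the law of $\xi W_1$. This gives (A4) and the fourth moment bound in (A3). Splitting the sum at $j=\lambda^{-1/a}$ gives
$$\lambda\sum_j\frac{j^{-2b}}{\gamma_j+\lambda}=O(\lambda^{(2b-1)/a}).$$
So (A3) holds with $2r=(2b-1)/a<1$, and $s=a+2b-1$. Here $d_n=e_n$, and it remains to show that $\rho_n=O_{\mathsf P}(e_n)$.

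Let $k=\lceil Kn^{1/(s+1)}\rceil$, and condition on the signs outside the block $k<j\le2k$. The mutual information between the signs in the block and the data is at most the average Kullback–Leibler divergence to the model in which the block is zero. It is therefore at most
$$\frac{Cn}2\sum_{k<j\le2k}\gamma_jj^{-2b}\le C'K^{-s-1}k .$$
A fixed sign vector agrees with a uniformly random one in at least $3k/4$ places with probability at most $e^{-k/8}$. By Fano's inequality, the signs of the coefficients of $\hat\beta$ are correct in at least $3k/4$ places of the block with probability at most $8C'K^{-s-1}+o(1)$.

Each wrong sign contributes at least $c\,k^{-s-1}$ to $e_n^2$, for a constant $c>0$. Hence $e_n^2\ge ck^{-s}/4\asymp K^{-s}\rho_n^2$ outside an event of that probability. Since $K$ is arbitrary, $\rho_n=O_{\mathsf P}(e_n)$, and Corollary 1 applies.

Finally, $q_\alpha/e_n$ is the $1-\alpha$ quantile of $|\xi W_1|$, which is positive and continuous in $\alpha$. Theorem 2(iii) gives $\hat q/q_\alpha\to1$ in probability. ∎
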